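\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathscr X}\newcommand{\n}{\mathfrak n}\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}\newcommand{\x}{\mathsf x}\newcommand{\y}{\mathsf y}
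\newcommand{\w}{\mathsf w}\newcommand{\pp}{\mathsf p}\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\vp}{\varphi}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Families of $p$-adic $L$-functions for $\GL(2)$ over number fields,\\ without the non-abelian Leopoldt conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar and Williams constructed $p$-adic $L$-functions over one-dimensional base-change families for $\GL(2)$ over CM fields, near non-critical points and assuming the non-abelian Leopoldt conjecture. We remove the conjecture and the restrictions on the field, the dimension and the origin of the family. Over any number field, and near any non-critical cuspidal point, there is a $p$-adic $L$-function on the whole top-degree eigenvariety. For base-change to a CM field we also remove non-criticality: we bound the poles of the $p$-adic $L$-function on the entire Hilbert eigenvariety, and prove an interpolation formula that includes critical and irregular points.
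\end{abstract}

\section*{Introduction}

Let $E$ be a number field with $r_1$ real and $r_2$ complex places. Let $\X_E$ be the rigid space of $p$-adic characters of the Galois group of its maximal abelian extension unramified outside $p\infty$. For a cuspidal cohomological eigenform $f$ on $\GL_2/E$ of finite slope, one expects the following.
\begin{enumerate}
\item An analytic function on $\X_E$ takes the value $(*)\Lambda(f,\vp)/\Omega_f^\epsilon$ at each critical Hecke character $\vp$ of sign $\epsilon\in\{\pm1\}^{r_1}$. Here $\Omega_f^\epsilon$ is a period and $(*)$ is an explicit factor.
\item This function deforms analytically as $f$ moves in an eigenvariety.
\end{enumerate}
For non-critical $f$, part (1) follows from the work of Barrera Salazar and Williams \cite{BW19}, using overconvergent cohomology in degree $q=r_1+r_2$. The obstacle to (2) is that $f$ contributes to every degree from $q$ to $q'=r_1+2r_2$, and families appear in degree $q'$. The main theorem of \cite{BW21} proves (2) under four hypotheses:
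\begin{itemize}\setlength{\itemsep}{0pt}
\item the non-abelian Leopoldt conjecture holds;
\item $E$ is CM and $f$ is the base-change of a Hilbert form $f^+$;
\item $f$ and $f^+$ are non-critical and regular at $p$;
\item the family is one-dimensional and lies over a smooth curve of weights.
\end{itemize}

Our first theorem keeps only the non-criticality of $f$. The cohomology in degree $q'$ defines an eigenvariety $\cE_\epsilon^{\rm top}$ for each sign (\S\ref{s:dual}), which contains all non-critical classical points. If the conjecture holds, it is the whole eigenvariety of that sign near such points, and has dimension $r_1+r_2$ \cite[App.~B]{Han17}.

\begin{thmi}\label{A}
Let $E$ be any number field, and let $f$ be non-critical. Every irreducible component of $\cE_\epsilon^{\rm top}$ through $x_f$ has dimension at least $r_1+r_2$. There are an affinoid neighbourhood $\cV$ of $x_f$ in $\cE_\epsilon^{\rm top}$ and a rigid analytic function $L_p$ on $\cV\times\X_E$ such that
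\[
L_p(y,\vp)=c_y\cdot(*)\cdot\frac{\Lambda(f_y,\vp)}{\Omega_{f_y}^\epsilon}
\]
for every classical $y\in\cV$ and every $\vp$ of sign $\epsilon$ that is critical for $y$. The $p$-adic period $c_y$ is non-zero whenever $y$ is non-critical.
\end{thmi}

The space $\cV$ may be singular, non-reduced, or poor in classical points. For base-change families we deduce the main theorem of \cite{BW21} unconditionally, in all weight variables and for many more extensions.

\begin{cori}\label{B}
Let $F$ be totally real and $E/F$ a tower of cyclic extensions. Let $f^+$ be a finite slope Hilbert eigenform over $F$ whose base-change to $E$ is cuspidal and non-critical. There are a neighbourhood $\cV^+$ of $x_{f^+}$ in the full $[F:\Q]$-dimensional Hilbert eigenvariety $\cE^+$, and an analytic function on $\cV^+\times\X_E$, satisfying the conclusion of Theorem \ref{A} for the base-changes of the finite slope eigenforms in $\cV^+$ and all signs.
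\end{cori}

It remains to drop non-criticality. We do so when $E/F$ is a CM extension whose discriminant is prime to the tame level, as it is in \cite{BW21}. Let $\X\subset\X_E$ be the Zariski closure of the algebraic characters. In \S\ref{s:statement} we define an explicit value $\mathscr L(y,\vp)$, which is $\Lambda(\frac12,\pi_E\otimes\vp)/\Lambda(1,\operatorname{ad}\pi)$ with modified local factors. We also define the different $\mathfrak D$ of the weight map, an ideal $\mathfrak C$ cutting out the points that have a companion, and a function $D_y$ that equals $1$ when $y$ is regular.

\begin{thmi}\label{C}
There is a meromorphic function $\cL$ on $\cE^+\times\X$ with the following properties.
\begin{enumerate}
\item $\mathfrak C\mathfrak D\cdot\cL$ is analytic.
\item Let $y$ be any new classical point, let $\vp$ be critical for $y$, and let $g$ be analytic near $y$. The local trace of $gD_y\cL(-,\vp)$ from $y$ to weight space is analytic, and its value at the weight of $y$ is $g(y)\mathscr L(y,\vp)$.
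\item If the weight map is \'etale at $y$, for instance if the Hilbert form is regular and non-critical, then $\cL$ is analytic on $\cV^+\times\X$ for a neighbourhood $\cV^+$ of $y$, and $\cL(y,\vp)=\mathscr L(y,\vp)$.
\item If the weight map has degree $m>1$ at $y$ and $\mathscr L(y,\vp)\ne0$, then $\cL(-,\vp)$ is either not analytic at $y$ or takes the value $\mathscr L(y,\vp)/m$. So the hypothesis in (3) is necessary.
\end{enumerate}
\end{thmi}

Nothing is assumed about the base-change or about the splitting of $p$. For example, (3) applies to both refinements of an elliptic curve over $\Q$ with good reduction and $a_p=0$ at a prime $p$ inert in $E$. There the base-change is irregular and of critical slope.

Theorem \ref{A} is proved in \S\ref{s:I}. We determine the locus over which the class in degree $q$ deforms, and identify it with $\cE_\epsilon^{\rm top}$ by duality. For Theorem \ref{C}, \S\ref{s:II} uses special cycles and overconvergent homology to give a Rankin--Selberg kernel a finite slope part, and \S\ref{s:III} projects that part to $\cE^+$. Earlier work is discussed in \S\ref{s:known}. We do not prove the non-abelian Leopoldt conjecture, and we do not treat critical points outside the setting of Theorem \ref{C}.

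\section{Families over arbitrary number fields}\label{s:I}

\subsection{Set-up}

Fix $\C\cong\overline\Q_p$ and a finite extension $L/\Q_p$, enlarged when necessary. Let $f$ have weight $\lambda=(\lambda_1,\lambda_2)$, central character $\omega$ and level $K_1(\mathfrak N)$, with $p\mid\mathfrak N$. We assume that $f$ is new away from $p$ and that its $U_\fp$-eigenvalues $\alpha_\fp$ are non-zero. In this section a \emph{classical point} for $E$ is the eigensystem of a cusp form of this kind. The locally symmetric space $Y$ of this level has dimension $q+q'$.

Let $\cW$ be the space of pairs of characters $(\kappa_1,\kappa_2)$ of $\cO_{E,p}^\times$ with $\kappa_1\kappa_2=\lambda_1\lambda_2$. It is smooth of dimension $q'$. For $\Sp A\to\cW$, let $\cD_A$ be the module of $A$-valued locally analytic distributions on $\cO_{E,p}$, with the action dual to
\[
\left(\mat abcd g\right)(z)=\kappa_1\kappa_2^{-1}(a+cz)\,\kappa_2(ad-bc)\,g\Big(\frac{b+dz}{a+cz}\Big).
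\]
Here $\kappa_2$ is extended trivially on fixed uniformisers. Cohomology always means the direct summand with central character $\omega$. Let $\mathbb H$ be the algebra generated by the $T_v$ for $v\nmid\mathfrak N$ and the $U_\fp$ for $\fp\mid p$. Write $\rho$ for specialisation from overconvergent to classical cohomology. A classical point is \emph{non-critical} if $\rho$ is an isomorphism on its generalised eigenspaces in every degree; small slope implies this. We use three known results.

\begin{itemize}
\item[(F1)] \cite{Urb11,Han17} Fix a slope bound $h$, at least the slope of $f$. For a small affinoid $\Omega=\Sp R$ around $\lambda$ there is a perfect complex $C^{\le h}$ over $R$ with $H^i(C^{\le h}\otimes_RA)=H^i_c(Y,\cD_A)^{\le h}$, functorially in the affinoid $R$-algebra $A$. It has commuting actions of $\mathbb H$ and $\{\pm1\}^{r_1}$ in the derived category.

\item[(F2)] \cite{Har87,Hid94} Let $u_1,\dots,u_m$ be the operators $U_\fp-\alpha_\fp$ at the primes where $\alpha_\fp$ is a double root, and put $B=L[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2)$. The generalised $f$-eigenspace of sign $\epsilon$ in classical $H^i_c$ is free of rank $\binom{r_2}{i-q}$ over $B$. For $i=q$ its socle is spanned by the class $\phi_f^\epsilon$ of $f$, normalised by $\Omega_f^\epsilon$.

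\item[(F3)] \cite[\S\S10--12]{BW19}, \cite[\S I]{BW21} There are $A$-linear maps $\mathrm{Ev}_A:H^q_c(Y,\cD_A)^{\le h}\to\cO(\Sp A\times\X_E)$, compatible with change of $A$. If $\Phi$ is an eigenclass for a classical point $y$ and $\rho(\Phi)=c\,\phi_{f_y}^\epsilon$, then $\mathrm{Ev}(\Phi)(\vp)=c\,(*)\Lambda(f_y,\vp)/\Omega_{f_y}^\epsilon$ for all critical $\vp$ of sign $\epsilon$.
\end{itemize}
The map $\mathrm{Ev}_A$ applies $U_p^{-1}$ and integrates over the automorphic cycle of conductor $(p)$. This is functorial in the coefficient module, so it imposes no condition on $A$.

\subsection{The bottom degree}

The image $\T$ of $\mathbb H\otimes R$ in the derived endomorphism ring of $C^{\le h}$ is a finite commutative $R$-algebra. After shrinking $\Omega$, it has a direct factor whose only point above $\lambda$ is $x_f$. Let $C_\epsilon$ be the summand of $C^{\le h}$ cut out by this factor and by $\epsilon$. Non-criticality and (F2) give
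\begin{equation}\label{e:fibre}
H^i(C_\epsilon\otimes R/\mathfrak m_\lambda)\cong B^{\binom{r_2}{i-q}}.
\end{equation}
Passing to a minimal complex at $\lambda$ and shrinking $\Omega$, we may take $C_\epsilon$ to consist of finite free modules in degrees $q,\dots,q'$. Define the $\T$-module
\[
M=\operatorname{coker}\big((C_\epsilon^{q+1})^\vee\to(C_\epsilon^q)^\vee\big).
\]
As $C_\epsilon$ has no term below degree $q$, for every $R$-algebra $A'$ we have Hecke-equivariantly
\begin{equation}\label{e:rep}
H^q(C_\epsilon\otimes_RA')=\Hom_R(M,A').
\end{equation}

\begin{prop}\label{p:cyclic}
After shrinking $\Omega$, the module $M$ is free of rank one over $A=\T/\operatorname{Ann}M$. Every irreducible component of $\cV=\Sp A$ through $x_f$ has dimension at least $q$.
\end{prop}
\begin{proof}
By \eqref{e:fibre} and \eqref{e:rep}, $M/\mathfrak m_\lambda M\cong\Hom_L(B,L)\cong B$. By Nakayama's lemma we may assume that $M$ is cyclic over $R[u_1,\dots,u_m]$. Then $M\cong A=R[u_1,\dots,u_m]/J$ for an ideal $J$, and $A/\mathfrak m_\lambda A=B$. This gives an exact sequence of $L[u_1,\dots,u_m]$-modules
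\[
\operatorname{Tor}_1^R(M,L)\to J/\mathfrak m_\lambda J\to(u_1^2,\dots,u_m^2)\to0.
\]
Since $M$ is the lowest homology of $C_\epsilon^\vee$, there is a natural surjection $H_{q+1}(C_\epsilon^\vee\otimes L)\to\operatorname{Tor}_1^R(M,L)$. Its source is $B^{r_2}$ by \eqref{e:fibre}. So $J$ is generated near $x_f$ by $r_2+m$ elements. The ambient ring is regular of dimension $q'+m$, and Krull's theorem gives the bound $q'-r_2=q$.
\end{proof}

\subsection{Duality and the top degree}\label{s:dual}

Let $N$ be a finite idele generating $\mathfrak N$. For $\mu,\mu'\in\cD_R$ put
\[
\langle\mu,\mu'\rangle=\iint\kappa_1\kappa_2^{-1}(1+N_pzz')\,d\mu(z)\,d\mu'(z').
\]
For $\gamma=\mat abcd$ let $\gamma^\dagger=\mat a{c/N}{Nb}d$. This is the conjugate of the adjugate of $\gamma$ by $W_N=\mat0{-1}N0$. The identity
\[
(a+cz)+N(b+dz)z'=(a+Nbz')+Nz(c/N+dz')
\]
shows that $\langle\mu|\gamma,\mu'\rangle=\langle\mu,\mu'|\gamma^\dagger\rangle$. View our cohomology at level $K_0(\mathfrak N)$ with nebentypus. Then $\cD_R$ pairs with its pull-back by $W_N$ into the rank one local system defined by the $p$-adic avatar of $\omega\circ\det$, and that avatar trivialises this system. Cup product and integration give a pairing
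\begin{equation}\label{e:pair}
C^{\le h}\otimes_RC^{\le h}\to R[-q-q'].
\end{equation}
The involution $\dagger$ preserves the double cosets of $T_v$ and $U_\fp$, so $\mathbb H$ acts by self-adjoint operators. Each archimedean involution is self-adjoint up to a fixed sign, so each $\epsilon$ pairs with exactly one sign $\epsilon'$. We write $\cE_\epsilon^{\rm top}$ for the eigenvariety whose local pieces are the spectra of the Hecke algebras of $H^{q'}_c(Y,\cD_R)^{\le h,\epsilon'}$.

\begin{prop}\label{p:dual}
After shrinking $\Omega$, we have $H^{q'}(C_{\epsilon'})\cong M$ as $\T$-modules. Hence $\cV$ is an affinoid neighbourhood of $x_f$ in $\cE_\epsilon^{\rm top}$.
\end{prop}
\begin{proof}
The pairing \eqref{e:pair} gives a Hecke-equivariant map $C_{\epsilon'}\to C_\epsilon^\vee[-q-q']$. At $\lambda$ the kernel of $\langle\ ,\rangle$ is a polynomial, and \eqref{e:pair} is the pull-back by $\rho$ of the classical Poincar\'e pairing twisted by $W_N$ and $\omega$. That pairing is perfect on cuspidal cohomology. By self-adjointness it is perfect on the generalised $f$-eigenspace. As $f$ is non-critical, our map is a quasi-isomorphism at $\lambda$. Its cone is perfect, so it is acyclic near $\lambda$. Now take cohomology in degree $q'$.
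\end{proof}

\subsection{Families of $p$-adic $L$-functions}

\begin{proof}[Proof of Theorem \ref{A}]
The statements about $\cV$ are Propositions \ref{p:cyclic} and \ref{p:dual}. Choose an $A$-linear isomorphism $M\to A$. By \eqref{e:rep} it is a class $\Phi_\cV\in H^q_c(Y,\cD_A)^{\le h}$ on which $\mathbb H$ acts through $\mathbb H\to A$. Put $L_p=\mathrm{Ev}_A(\Phi_\cV)$.

For $y\in\cV$, the specialisation $\Phi_y$ corresponds under \eqref{e:rep} to the surjection $M\to A\to A/\mathfrak m_y$. So it is a non-zero eigenclass. If $y$ is classical, (F2) gives $\rho(\Phi_y)=c_y\phi_{f_y}^\epsilon$, and $c_y\ne0$ if $y$ is non-critical. The interpolation formula follows from (F3).
\end{proof}

By \eqref{e:rep}, $\Phi_y$ spans the eigenspace of degree $q$ and sign $\epsilon$ at every $y\in\cV$, classical or not. The function $L_p$ is canonical up to $\cO(\cV)^\times$.

\subsection{The Hilbert eigenvariety and base-change}

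Let $F$ be totally real of degree $d$, with set of embeddings $\Sigma$ and adeles $\A$. We use multi-index notation on $\Sigma$. Fix an ideal $\n$ prime to $p$. From now on $\omega$ is a Hecke character of $F$ with $\omega_\sigma(x)=x^\w$. Let $\cW^+$ be the space of characters $\kappa$ of $\cO_{F,p}^\times$. Write $\nu=(\nu_\sigma)$ for the derivative of $\kappa$ at $1$, put $k=2\nu+\w$, and let $[i]$ denote the character $t\mapsto t^i$.

A \emph{classical point} for $F$ is a pair $(\pi,\chi)$. Here $\pi$ is cuspidal of weight $k+2\ge2$, central character $\omega$ and tame conductor dividing $\n$, and $\chi$ is a character of $F_p^\times$ such that $\chi|\cdot|^{1/2}1_{\cO_{F,p}}$ lies in the Kirillov model of $\pi_p$. Finite slope eigenforms in the usual sense have $\chi$ unramified. The point is \emph{new} if the tame conductor is $\n$, and \emph{regular} if $\chi_v^2\ne\omega_v$ for all $v\mid p$. It is convenient to record the Hecke data of $\pi^\vee=\pi\otimes\omega^{-1}$. These are its $T_v$-eigenvalues and the character
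\[
\alpha(t)=\chi'(t)|t|^{-1/2}t^\nu\quad(t\in F_p^\times),\qquad\chi'=\chi\omega_p^{-1}.
\]
The weight of the point is $\kappa=\alpha|_{\cO_{F,p}^\times}$, and its slope is $v_p(\alpha(p))\ge0$.

Let $\mathbb H^+=L[T_v:v\nmid p\n][F_p^\times]$. The reduced cuspidal eigenvariety $\cE^+\to\cW^+$ has the following standard properties \cite{AIP16,BH,Han17}.
\begin{itemize}
\item[(H1)] It is finite over a Fredholm hypersurface in the variable $\alpha(p)^{-1}$. For a slope-adapted pair $(\Omega,h)$, the ring $\T^+=\cO(\cE^+_{\Omega,h})$ is a quotient of $\mathbb H^+\otimes\cO(\Omega)$ that is finite and torsion-free over $\cO(\Omega)$.
\item[(H2)] It contains the classical points. If $\kappa$ is locally algebraic and all $k_\sigma$ are large in terms of $h$, then every point of weight $\kappa$ and slope at most $h$ is classical and regular.
\item[(H3)] It carries a two-dimensional Galois pseudocharacter, determined by the $T_v$ and irreducible at classical points. Its two Sen weights at $\sigma$ differ by $k_\sigma+1$.
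\end{itemize}
Classical points close to a classical point $x$ have the same inertial type and monodromy as $x$ at each $v\nmid p$. Indeed, near $x$ the pseudocharacter comes from a representation, and its inertial type is locally constant. Non-zero monodromy is an open condition. It also forces the semisimplification to have the form $\mu\oplus\mu|\cdot|$. This last condition is closed, and by genericity it holds at $x$ only if the monodromy at $x$ is non-zero. In particular, classical points near a new point are new.

\begin{proof}[Proof of Corollary \ref{B}]
Let $\n$ be the tame conductor of $f^+$, and let $\cV^+$ be a small connected neighbourhood of $x_{f^+}$ on which the slopes are constant. Base-change of Satake parameters and weights defines a map $\mathbb H\otimes R\to\cO(\cV^+)$, as in \cite{JN19}. By the last paragraph, the base-changes of the classical points of $\cV^+$ all have the same tame conductor. They are cuspidal, because irreducibility over $E$ is an open condition.

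At a Zariski-dense set of points, the base-change has algebraic weight, level $\mathfrak N$ and small slope. As $\cV^+$ is reduced and connected, our map factors through the chosen factor of $\T$. By (F2) and \eqref{e:rep}, these base-changes lie in the support of $M$. So the map factors through $A$. Pull back $L_p$ along $\cV^+\to\cV$, on the components of $\X_E$ of each sign in turn.
\end{proof}

\subsection{Known cases}\label{s:known}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[--] \textbf{Totally real fields.} Families are constructed in \cite{Bel12,BDJ22,BH}.
\item[--] \textbf{Imaginary quadratic fields.} Theorem \ref{A} is proved in \cite{BW21a} at regular points over a smooth curve of weights. That paper also treats critical base-change points under a smoothness hypothesis. Irregular points for $p$ split are treated in \cite{BeW21}.
\item[--] \textbf{Duality.} The pairing of \S\ref{s:dual} is that of Kim and Bella\"iche \cite{Bel21}; see \cite{LW} for the Bianchi case. The dimension bound for the eigenvariety of total cohomology is due to Newton \cite[App.~B]{Han17}.
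\item[--] \textbf{Rankin--Selberg constructions.} On ordinary families, a meromorphic function with the values in Theorem \ref{C} was constructed by Hida \cite{Hid91} for $p$ split in $E/F$, and by Disegni \cite{Dis} on families meeting the self-dual locus. For finite slope, $F=\Q$ and $p$ split, see \cite{Urb14,AI21,Loe18}. We use Hida's kernel, and Urban's description of finite slope nearly overconvergent forms suggested \S\ref{s:descent}. Our calculation at $p$ is modelled on \cite{Hsi21}. Part (2) of Theorem \ref{C} is akin to the secondary $L$-functions of \cite{Bel12}.
\item[--] \textbf{Special cycles.} The interpretation of Fourier coefficients as intersection numbers follows Kudla--Millson \cite{KM90}; see \cite{DPV21,Bra} for intersections with modular symbols.
\end{itemize}

\section{Special cycles over CM fields}\label{s:II}

\subsection{Statement}

From now on $E/F$ is a CM extension with norm $N$, discriminant $\fd$ and quadratic character $\eta$. Let $V$ be the space of Hermitian matrices $\x=\mat a{\bar z}z{-b}$, with quadratic form $Q(\x)=Nz+ab$ and action $g\x=g\,\x\,g^*$ of $\GL_2(E)$. Let $\cT\subset V\otimes\Q_p$ be the set where $a$ is a unit and $z,b$ are integral.

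Fix affinoids $\Omega_0\subset\cW^+$ and $\X_0\subset\X_E$, with universal characters $\kappa$ and $\vp$. Put $\xi=\omega\,\vp|_F$; in this section $\omega$ means its $p$-adic avatar. For $i\in\N^\Sigma$ define a function on $\cT$ by
\[
g_i(\x)=\xi\eta(a)\,\vp(z)^{-1}\kappa(Nz)\,\big(Q(\x)/Nz\big)^i
\]
if $z$ is a unit, and by $0$ otherwise. Fix an $L$-valued Schwartz function $\phi$ on $V(\A^{p\infty})$. Let $\Delta\subset\cO_F^\times$ be a subgroup of finite index, consisting of totally positive units, whose action $(a,z,b)\mapsto(\delta a,z,\delta^{-1}b)$ preserves $\phi$ and the $g_i$. For $p$-integral $n\gg0$ consider the finite sum
\[
S_i(n)=\sum_{\substack{\x\in\Delta\backslash(V\cap\cT)\\Q(\x)=n,\ ab\gg0}}\sgn(N_{F/\Q}a)\,\phi(\x)\,g_i(\x)\ \in\ \cO(\Omega_0\times\X_0).
\]

\begin{prop}\label{p:key}
There is a Fredholm series $P$ over $\cO(\Omega_0)$ such that $P(X)\sum_{m\ge0}S_i(p^mn)X^m$ is entire for all $i$ and $n$.
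\end{prop}

\subsection{Overconvergent homology}

Choose $M_0\ge3$ prime to $p$ such that $\phi$ is invariant under the principal congruence subgroup of level $M_0$ of $\GL_2(\widehat\cO_E^{\,p})$. Choose a large power $\pp$ of $p$ with $\pp\equiv1\bmod M_0$. Put
\[
\Gamma=\{g\in\mathrm{SL}_2(\cO_E):g\equiv1\bmod M_0,\ g\equiv\mat10*1\bmod\pp\},\qquad\gamma_u=\mat10u\pp,
\]
where $u$ runs over $M_0\cO_E/\pp M_0\cO_E$. Then $\Gamma\gamma_0\Gamma=\bigsqcup_u\gamma_u\Gamma$.

Use the coordinates $(a,z',Q')=(a,z/a,Q/a^2)$ on $\cT$. The matrix $\gamma_u$ sends them to $(a,u+\pp z',\pp^2Q')$. Hence
\begin{equation}\label{e:tile}
\bigsqcup_u\gamma_u\cT=\{\x\in\cT:\pp^2\mid Q(\x)\}.
\end{equation}
Let $\cA$ be the Banach $\cO(\Omega_0)$-module of functions $\omega\eta\kappa^2(a)\,G(z',Q')$, where $G$ is a restricted power series in $\Z_p$-linear coordinates. An element of $\Gamma$ with top row $(A,B)$ multiplies $a$ by $N(A+Bz')-N(B)Q'\equiv1\bmod\pp$. It replaces $z'$ and $Q'$ by integral polynomials divided by powers of this factor. So for $\pp$ large, $\Gamma$ acts on $\cA$ by composition, and $g_i\circ\gamma_u\in\cA\widehat\otimes\cO(\X_0)$ for all $i$ and $u$. The $\gamma_u$ act compactly. We extend scalars to $\cO(\Omega_0\times\X_0)$ without changing notation.

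Let $\mathcal H$ be the space of tuples $\y=(\y_\sigma)$ of positive definite Hermitian matrices of determinant one, with action $g\y=|\det g|\,g^{*-1}\y g^{-1}$. Let $\mathcal C$ be the set of rows $(A,B)\in\cO_E\times\pp\cO_E$ with $A$ a unit at $p$. It is stable under right multiplication by $\Gamma$ and by the $\gamma_u$. Put
\[
\mathcal B_\varepsilon=\Big\{\y:\prod_\sigma(\mathsf e\,\y^{-1}\mathsf e^*)_\sigma<\varepsilon\text{ for some }\mathsf e\in\mathcal C\Big\}.
\]
By reduction theory, for small $\varepsilon$ the quotient $\Gamma\backslash\mathcal B_\varepsilon$ is a union of collar neighbourhoods of some of the cusps. So the singular complexes $S_\bullet(\mathcal H,\mathcal B_\varepsilon)$ are compatibly homotopy equivalent to one bounded complex $K_\bullet$ of finite free $\Z[\Gamma]$-modules. Let $H$ be the common value of $H_d(\cA\otimes_\Gamma S_\bullet(\mathcal H,\mathcal B_\varepsilon))$.

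Since $\gamma_u^{-1}\mathcal B_\varepsilon\subset\mathcal B_{\pp^d\varepsilon}$, the formula
\[
\mathsf U(g\otimes c)=\sum_u(g\circ\gamma_u)\otimes\gamma_u^{-1}c
\]
defines an endomorphism of $H$. Transporting it to $K_\bullet$ gives an endomorphism $\widetilde{\mathsf U}$ of $\cA\otimes_\Gamma K_d$. Its matrix entries are integral combinations of elements of $\Gamma\gamma_0\Gamma$. So $\widetilde{\mathsf U}$ is compact and defined over $\cO(\Omega_0)$.

\subsection{Evaluation maps}

Fix a singular cocycle $\tau$ generating $H^d(\R^d,\R^d\setminus0;\Z)$. For $Q(\x)\gg0$ define
\[
\ell_\x:\mathcal H\to\R^d,\qquad\ell_\x(\y)=\big(\operatorname{tr}(\x\y)_\sigma/\sqrt{Q(\x)_\sigma}\big)_\sigma,\qquad\tau_\x=\ell_\x^*\tau.
\]
We have $\ell_{g\x}(g\y)=\ell_\x(\y)$, and so $\tau_{g\x}(gc)=\tau_\x(c)$ for all $g\in\GL_2(E)$. Put
\[
Z_n(g\otimes c)=\sum_{\x\in V\cap\cT,\ Q(\x)=n}\phi(\x)\,\tau_\x(c)\,g(\x).
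\]
The sum is finite, because $\x$ lies in a lattice and $Q$ is positive definite on the orthogonal complement of each $\y$. Thus $Z_n$ is a cocycle on $\cA\otimes_\Gamma S_\bullet(\mathcal H)$.

\begin{lem}\label{l:U}
$Z_n$ defines a functional on $H$, and $Z_n\circ\mathsf U=Z_{\pp^2n}$.
\end{lem}
\begin{proof}
If $\ell_\x(\y)=0$, then $|\mathsf e\x\mathsf e^*|_\sigma\le\sqrt{n_\sigma}\,(\mathsf e\y^{-1}\mathsf e^*)_\sigma$. To check this we may take $\y=1$, and then $\x_\sigma$ has eigenvalues $\pm\sqrt{n_\sigma}$. For $\mathsf e\in\mathcal C$, the element $\mathsf e\x\mathsf e^*$ lies in a fixed lattice of $F$ and is a unit at $p$. Its norm is therefore bounded away from zero. So $Z_n$ kills chains in $\mathcal B_\varepsilon$ when $\varepsilon$ is small. The second assertion follows from \eqref{e:tile} by substituting $\gamma_u\x$ for $\x$.
\end{proof}

\begin{lem}\label{l:zeta}
There are classes $\zeta_i\in H$ with $Z_n(\zeta_i)=S_i(\pp^2n)$ for all $n$.
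\end{lem}
\begin{proof}
Shrinking $\Delta$ multiplies $S_i$ by an index. So we may assume that $\Delta$ acts through matrices $\operatorname{diag}(\delta,\delta^{-1})$ with $\delta\equiv1\bmod M_0\pp$. Their conjugates by $\gamma_u^{-1}$ lie in $\Gamma$.

Let $\mathcal Y=\{\operatorname{diag}(t,t^{-1})\}\cong\R_{>0}^d$. Then $\Delta\backslash\mathcal Y\cong(S^1)^{d-1}\times\R$. Let $c$ be a chain in $\mathcal Y$ lifting a fundamental chain of a large compact truncation, and put $\zeta_i=\sum_u(g_i\circ\gamma_u)\otimes\gamma_u^{-1}c$. Only those $u$ that are units at $p$ contribute. For them, the ends of $\gamma_u^{-1}c$ approach the cusps $(1,0)$ and $(u,\pp)$, which lie in $\mathcal C$. The other faces cancel because $g_i$ is $\Delta$-invariant. So $\zeta_i$ is a relative cycle, and its class does not depend on the truncation.

By \eqref{e:tile}, $Z_n(\zeta_i)$ is the sum of $\phi(\x)g_i(\x)\sum_{\delta\in\Delta}\tau_\x(\delta c)$ over $\x$ modulo $\Delta$ with $Q(\x)=\pp^2n$. For a large truncation, the inner sum counts the zeros of $\ell_\x$ on $\mathcal Y$ with sign. There $\ell_\x$ is a positive rescaling of $(a_\sigma t_\sigma-b_\sigma t_\sigma^{-1})_\sigma$. It has no zero unless $ab\gg0$. In that case it has one, of sign $\sgn N_{F/\Q}a$ for the standard orientations.
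\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
The lemmas give $S_i(\pp^{2m+2}n)=Z_n(\mathsf U^m\zeta_i)$. On $\cA\otimes_\Gamma K_d$ the functional $Z_n$ is a finite combination of point evaluations, so it is continuous. Let $P_0(X)=\det(1-X\widetilde{\mathsf U})$. The Fredholm resolvent $P_0(X)(1-X\widetilde{\mathsf U})^{-1}$ is entire \cite[\S3]{Buz07}. Hence $P_0(X)\sum_mS_i(\pp^{2m}n)X^m$ is entire for all $n$. If $\pp=p^f$, take $P(X)=P_0(X^{2f})$.
\end{proof}

\section{Families through critical points}\label{s:III}

\subsection{Preliminaries and notation}\label{s:statement}

Assume that $\n$ is prime to $\fd$. Let $\psi$ be the standard character of $\A/F$, with $\psi_\sigma(x)=\exp(2\pi\sqrt{-1}x)$. Let $\vp$ be an algebraic Hecke character of $E$ unramified outside $p$, with $\vp_\sigma(z)=z^{j_\sigma}\bar z^{j'_\sigma}$. We identify it with the point $z\mapsto\vp(z)z_p^j\bar z_p^{j'}$ of $\X_E$, defined on finite ideles.

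The exponents $j,j'$ extend to analytic functions on $\X_E$, and $\X$ is the locus where $e=\w+j_\sigma+j'_\sigma$ is independent of $\sigma$. It is smooth of dimension $d+1$, and equals $\X_E$ if Leopoldt's conjecture holds for $F$. An algebraic $\vp$ is \emph{critical} for a locally algebraic weight if $0\le\nu-j\le k$ and $0\le\nu-j'\le k$. Equivalently,
\[
k=l+|e|+2r\quad\text{with }l=|j-j'|\text{ and }r\in\N^\Sigma.
\]

For a new classical point $y=(\pi,\chi)$ and critical $\vp$, define
\[
\mathscr L(y,\vp)=\frac{\sqrt{-1}^{\,de}}{\Omega_y}\cdot\frac{\Lambda^{(p)}(s,\pi_E\otimes\vp)}{\prod_{\fp\mid p}\gamma(s,\vp_\fp\cdot\chi\circ N,\psi\circ\operatorname{tr})}\bigg|_{s=1/2},\qquad
\Omega_y=\frac{\Lambda^{(p\n)}(1,\operatorname{ad}\pi)\prod_{v\mid\n}z_v}{\prod_{v\mid p}\gamma^*(\chi_v^2\omega_v^{-1})}.
\]
Superscripts indicate omitted Euler factors. We put $\gamma^*(\mu)=\gamma(1,\mu,\psi_v)$ for $\mu\ne1$, and $\gamma^*(1)=\lim_{s\to1}\gamma(s,1,\psi_v)/\zeta_v(1-s)$. The number $z_v\in\{1,\zeta_v(1),\zeta_v(2)\}$ is the integral over $F_v^\times$ of the product of the normalised new Kirillov functions of $\pi_v$ and $\pi_v^\vee$. Local units have volume one. By genericity, $\Omega_y$ is finite and non-zero. Put
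\[
D_y=\prod_{v\mid p,\ \chi_v^2=\omega_v}\big(\alpha(\varpi_v)/\alpha_y(\varpi_v)-1\big).
\]

Let $R=\cO(\Omega)$ with $\Omega$ connected. The trace form embeds $\Hom_R(\T^+,R)$ in $\T^+\otimes\operatorname{Frac}R$. The \emph{different} $\mathfrak D$ consists of the elements of $\T^+$ multiplying this module into $\T^+$. The \emph{local trace} and the \emph{degree} at $y$ refer to a neighbourhood of $y$ that is finite over its image and has $y$ as the only point of its fibre.

For $i\in\N^\Sigma$, let $\cE^{(i)}$ be $\cE^+$ with $\alpha$ replaced by $\alpha[i]$. Let $I^{(i)}\subset\mathbb H^+\otimes R$ be the ideal of $\cE^{(i)}_{\Omega,h}$. Slopes on $\cE^{(i)}$ are at least $|i|=\sum i_\sigma$. So $I^{(i)}$ is the unit ideal for $|i|>h$, and all the $\cE^{(i)}$ lie over a common Fredholm hypersurface. The \emph{companion ideal} $\mathfrak C$ is the image of $\bigcap_{i\ne0}I^{(i)}$ in $\T^+$.

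Thus $\mathfrak C$ vanishes at $x$ exactly when $\cE^+$ has a point with the same $T_v$ and with character $\alpha_x[-i]$, for some $i\ne0$. By (H3), this forces $(k_\sigma+1-2i_\sigma)^2=(k_\sigma+1)^2$, that is,
\begin{equation}\label{e:sen}
i_\sigma\in\{0,k_\sigma+1\}\quad\text{for all }\sigma.
\end{equation}
In particular the zero locus of $\mathfrak C\mathfrak D$ is nowhere dense.

\subsection{The kernel in families}

Write $W(t)=W(\operatorname{diag}(t,1))$ for Whittaker functions. For $v\nmid p\infty$, let $\partial_v$ generate the different of $F_v$. Let $K_v(\mathfrak m)$ be the conjugate of $K_1(\mathfrak m)$ whose upper right entries lie in $\partial_v^{-1}\cO_v$. New vectors for these groups are normalised by $W(1)=1$.

Let $\vp$ be algebraic. Its automorphic induction $\theta(\vp)$ has central character $\eta\vp|_F$. For $v\nmid p\infty$, let $W_{\theta,v}$ be its new vector. Let $\Phi_v$ be the characteristic function of $\partial_v\n\fd\cO_v\times(1+\n\fd\cO_v)$. A Schwartz function $\Phi_v$ defines a section
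\[
\mathsf s_v(g)=|\det g|^s\int\Phi_v((0,a)g)\,\xi\eta(a)|a|^{2s}\,d^\times a.
\]
If $\widehat\Phi_v$ is the Fourier transform in the second variable with respect to $\psi^{-1}$, the Whittaker function of this section at $s=1/2$ is
\begin{equation}\label{e:whit}
W_{\Phi,v}(t)=|t|^{1/2}\int\widehat\Phi_v(t/a,a)\,(\xi\eta)^{-1}(a)\,d^\times a.
\end{equation}
Let $\gamma$ run over representatives of determinant one for $\prod_{v\mid\fd,\,v\nmid p}K_v(1)/K_v(\fd)$. For a finite idele $t$ put
\[
\Theta_\gamma(t)=1_{\cO_{F,p}^\times}(t_p)\prod_{v\nmid p\infty}|t_v|^{-1/2}(\gamma W_{\theta,v})(t_v),
\]
and define $\mathrm E_\gamma(t)$ in the same way from $W_{\Phi,v}$. Set
\[
\bb_i(t)=\sum_\gamma\ \sum_{\substack{\beta+\beta'=1\\ \beta,\beta'\gg0}}\kappa(\beta t_p)\,\beta^{-i}\,\Theta_\gamma(\beta t)\,\mathrm E_\gamma(\beta't).
\]
The tensor $\sum_\gamma\gamma W_\theta\otimes\gamma W_\Phi$ is invariant under $\prod_vK_v(\n)$. So $\bb_i$ is invariant under $\widehat\cO_F^{\,p\times}$ and vanishes unless $t^p$ is integral. The algebra $\mathbb H^+$ acts on such functions: $F_p^\times$ acts by translation, and for $t^p$ integral
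\[
(T_v\mathbf c)(t)=\mathbf c(t\varpi_v)+|\varpi_v|^{-1}\omega(\varpi_v)^{-1}\mathbf c(t/\varpi_v).
\]

\begin{lem}\label{l:mero}
The $\bb_i(t)$ extend analytically to $\cW^+\times\X$ and are $O(|t_p^i|_p)$. Over $\Omega_0\times\X_0$, with $\X_0\subset\X$, there is a Fredholm series $P$ over $\cO(\Omega_0)$ such that $P(X)\sum_m\bb_i(p^mt)X^m$ is entire for all $i$ and $t$.
\end{lem}
\begin{proof}
For $v\mid\fd$ and $v\nmid p$, the representation $\theta(\vp)_v$ is an unramified twist of $1\boxplus\eta_v$. So for $t_p$ a unit,
\[
\Theta_\gamma(t)=\prod_{v\mid\fd,\,v\nmid p}(\phi_v'+\eta_v\phi_v'')(t_v)\sum_{N\mathfrak a=(t)}\vp(\mathfrak a).
\]
Here $\phi_v',\phi_v''$ are Schwartz functions independent of $\vp$, and $\mathfrak a$ is prime to $p$ and integral outside $\fd$. Together with \eqref{e:whit}, this gives analyticity and the bound.

Every finite idele is, up to $\widehat\cO_F^\times$, of the form $nt$ with $n\gg0$ and $t$ in a finite set with $t_p=1$. Fix such a $t$. In $\Theta_\gamma(\beta t)$ write $\mathfrak a=z\mathfrak a_0$, with $\mathfrak a_0$ in a set of class representatives prime to $p$. Then $c=\beta/Nz$ is a totally positive generator of a fixed ideal. We may take $c$ in a finite set of representatives modulo $N\cO_E^\times$, and then $z$ is determined up to roots of unity. Also $\vp(\mathfrak a)=\vp(\mathfrak a_0)\vp(z_p)^{-1}$ for the $p$-adic avatar, and $\eta_v(Nz)=1$. So $\Theta_\gamma(\beta t)$ is a fixed finite combination of sums
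\[
\sum_{cNz=\beta}\phi'(z)\,\vp(z_p)^{-1},
\]
where $z$ is a unit at $p$ and $\phi'$ is a Schwartz function away from $p\infty$.

In the product of the integrals \eqref{e:whit}, split $\A^{p\infty,\times}$ into finitely many cosets of the group generated by a small open subgroup and the $a\in F^\times$ that are units at $p$. For such $a$, the prime-to-$p\infty$ part of $(\xi\eta)^{-1}(a)$ equals $\sgn(N_{F/\Q}a)\,\xi\eta(a_p)$, with $\xi$ now $p$-adic. So for $\beta'$ a unit at $p$, $\mathrm E_\gamma(\beta't)$ is a fixed finite combination of sums
\[
\sum_{(a,b)\bmod\Delta,\ cab=\beta'}\sgn(N_{F/\Q}a)\,\phi''(a,b)\,\xi\eta(a_p),
\]
where $a$ is a unit at $p$. If $p\mid n$ and $\beta$ is a unit at $p$, then so is $n-\beta$. Hence for $p\mid n$, $\bb_i(nt)$ is a fixed finite combination of sums $S_i(n/c)$. Apply Proposition \ref{p:key} to each and multiply the Fredholm series.
\end{proof}

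The \emph{slope $\le h$ part} of a function $\mathbf c$ is a function $\mathbf c^{\le h}$ with two properties. It is killed by a polynomial in translation by $p$ whose roots have valuation at most $h$. Also $p^{-hm}(\mathbf c-\mathbf c^{\le h})(p^mt)\to0$ for every $t$. It is unique if it exists, so its formation commutes with $\mathbb H^+$.

Enlarge $P$ so that all the $\cE^{(i)}$ lie over its hypersurface, and let $(\Omega,h)$ be adapted to $P$. Weierstrass division on the disc $|X|\le p^h$ shows that $\bb_i^{\le h}$ exists over $\Omega\times\X_0$ and commutes with specialisation. It vanishes for $|i|>h$ by the bound in Lemma \ref{l:mero}. Using rising factorials, define
\[
c_i(\kappa,\vp)=\frac{(j-\nu)_i\,(j'-\nu)_i}{(-k)_i\,i!},\qquad\ba^{\le h}=\sum_{|i|\le h}c_i\,\bb_i^{\le h}.
\]

\subsection{Classical computations}

Let $G$ be a holomorphic form of weight $k+2$, central character $\omega^{-1}$ and tame level $\prod K_v(\n)$. Define its coefficient function $\ba_G$ by
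\[
W_G(t)=|t|\,t_\infty^\nu\exp(-2\pi\operatorname{tr}t_\infty)\,t_p^{-\nu}\,\ba_G(t_f)\qquad(t_\infty\gg0).
\]
This is $T_v$-equivariant. For $t_p$ near $0$, the function $\ba_G$ agrees with an $F_p^\times$-finite function, which is a sum of generalised eigenfunctions $\ba_{G,y}$ for $\mathbb H^+$. The cuspidal terms belong to classical points $y$. The terms of slope at most $h$ add up to $\ba_G^{\le h}$.

\begin{prop}\label{p:classical}
Let $\kappa=\kappa_0[\nu]$ be locally algebraic and $\vp$ critical. Each $c_i(-,\vp)$ is analytic at $\kappa$, and almost all of them vanish there. At $(\kappa,\vp)$ we have $\sum c_i\bb_i=\ba_G$ for a form $G$ as above. Its constant term vanishes on $B(F_p)\GL_2(\A^p)$, where $B$ is the Borel subgroup.
\end{prop}
\begin{proof}
The factor $(-k_\sigma)_{i_\sigma}$ has at most a simple zero, and only if $i_\sigma>k_\sigma$. In that case both factors of the numerator vanish. This proves the first assertions.

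Put $m_1=\max(j,j')$ and $m_2=\max(0,-e)$, so that $\nu=m_1+m_2+r$. Let $\theta\in\theta(\vp)$ be the holomorphic form of weight $l+1$ with the vectors $W_{\theta,v}$ away from $p\infty$, Kirillov function $\kappa_01_{\cO_{F,p}^\times}$ at $p$, and Kirillov function $t^{m_1+1/2}\exp(-2\pi t)$ at infinity.

Let $w_0=\mat0{-1}10$ and $n(x)=\mat1x01$. For $v\mid p$, let $\mathsf s_v$ be the section supported on the big cell with $\mathsf s_v(w_0n(x))=\phi_v(x)$, where $\widehat\phi_v=\xi\eta\,1_{\cO_v^\times}$. Its Whittaker function is
\begin{equation}\label{e:cell}
|t|^{1-s}(\xi\eta)^{-1}(t)\,\widehat\phi_v(t)=1_{\cO_v^\times}(t).
\end{equation}
At a real place take $\Phi_m(x,x')=2^{-m}(x+\sqrt{-1}x')^m\exp(-\pi(x^2+x'^2))$, with $m\in|e|+1+2\N$. Its transform is the same Gaussian times a polynomial in $x+x'$ with leading term $2^{-m}(x+x')^m$. Laplace's method in \eqref{e:whit} gives
\[
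W_{\Phi_m}(t)\sim t^{(m-e)/2}\exp(-2\pi t)\qquad(t\to+\infty).
\]
For $m=|e|+1$, the lowering operator sends the section to zero or into a finite-dimensional subrepresentation. So the Whittaker function is holomorphic, and equals $t^{m_2+1/2}\exp(-2\pi t)$ for $t>0$ and $0$ for $t<0$. Normalise the raising operator $\delta$ so that it multiplies leading terms by $t$. Then $\delta W_{\Phi_m}=W_{\Phi_{m+2}}$.

Since $\mathsf s_v(1)=0=\int\phi_v$ for $v\mid p$, the constant terms of the resulting Eisenstein series vanish on $B(F_p)\GL_2(\A^p)$. The same holds for $\theta$, whose Kirillov function at $p$ has compact support. That set is dense modulo $\GL_2(F)$, so these series are determined by their Whittaker functions. Hence they are regular at $s=1/2$, and for $m=|e|+1$ the value is a holomorphic form $\mathrm{Eis}$.

Let $G$ be the sum of the $\gamma$-translates of the Rankin--Cohen bracket
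\begin{equation}\label{e:RC}
(-1)^{m_2}\binom kr^{-1}\sum_{0\le n\le r}(-1)^n\binom{r+l}n\binom{r+|e|}{r-n}\,\delta^{r-n}\theta\cdot\delta^n\mathrm{Eis}.
\end{equation}
It is holomorphic of weight $k+2$. Vandermonde's identity gives
\[
\sum_n\binom{r+l}n\binom{r+|e|}{r-n}(1-X)^n=\binom kr\,{}_2F_1(-r,-r-l;-k;X).
\]
Take $X=1/\beta$, so that $-\beta'=\beta(1-X)$. We find that $\ba_G$ is the sum defining $\bb_0$, with the extra factor $\prod_\sigma(1-X)^{m_2}{}_2F_1(-r,-r-l;-k;X)$. We claim that this factor is $\sum c_iX^i$. For $e\ge0$ this holds because $\{\nu-j,\nu-j'\}=\{r,r+l\}$. For $e<0$ we have $\{k-\nu+j,k-\nu+j'\}=\{r,r+l\}$. The claim is then Euler's transformation of ${}_2F_1$, applied for generic $\nu$ and then specialised.
\end{proof}

Write $\doteq$ for equality up to a non-zero constant depending only on $E/F$, $p$, $\n$ and $\omega$.

\begin{prop}\label{p:RS}
Let $y=(\pi,\chi)$ be a new classical point of weight $\kappa$. Then $\mathbb H^+$ acts on $D_y\ba_{G,y}$ through $y$, and $(D_y\ba_{G,y})(1)\doteq\vp_p(-1)\,\mathscr L(y,\vp)$.
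\end{prop}
\begin{proof}
By strong multiplicity one, only the projection of $G$ to $\pi^\vee$ contributes. Its Whittaker function is the product of the normalised new and holomorphic vectors away from $p$ with some $W_p$, which transforms by $\chi'$ under the units. The germ of $W_p$ of type $\chi'$ is $\chi'(t)|t|^{1/2}$ times a multilinear polynomial in the $\operatorname{ord}_vt$ for irregular $v$. The operator $D_y$ extracts the top coefficient. This proves the first assertion, and it remains to compute that coefficient.

For $t_0\in F_p^\times$ near $0$, choose $\mathsf f\in\pi$ with $\psi^{-1}$-Whittaker function $\otimes W_v$ as follows. It is new away from $p\infty$. At infinity it is antiholomorphic, with $W_\sigma(t)=t^{(k+2+\w)/2}\exp(-2\pi t)$. At $p$ its Kirillov function is $\chi'(t/t_0)^{-1}$ on $t_0\cO_{F,p}^\times$ and $0$ elsewhere. The Petersson pairing factors into integrals $\int W_v^\vee W_v\,d^\times t$ \cite[Prop.~6]{Wal85}. The one at $\sigma$ is $(4\pi)^{-k-2}\Gamma(k+2)$, so
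\begin{equation}\label{e:pet}
\langle G,\mathsf f\rangle\doteq2^{-|k|}\,\Lambda^{(p\n)}(1,\operatorname{ad}\pi)\prod_{v\mid\n}z_v\cdot W_p(t_0).
\end{equation}
On the other hand, $\mathsf f$ is fixed by the $\gamma$ and killed by $\delta$. Integrating by parts in \eqref{e:RC} and unfolding \cite[\S19]{Jac72} gives
\begin{equation}\label{e:unfold}
\langle G,\mathsf f\rangle\doteq(-1)^{m_2+r}\langle\theta\cdot\delta^r\mathrm{Eis},\mathsf f\rangle\doteq(-1)^{m_2+r}\prod_v\Psi_v(s)\Big|_{s=1/2}.
\end{equation}
Here $\Psi_v(s)$ is the integral of $W_vW_{\theta,v}\mathsf s_v$ over $\GL_2(F_v)$ modulo the centre and the upper unipotent subgroup. We compute it for large $\operatorname{Re}s$ and continue.

\emph{Tame places.} For $v\nmid p\n\fd\infty$, the unramified calculation gives $\Psi_v\doteq L_v(s,\pi_E\otimes\vp)$, with constant $1$ for almost all $v$. At the other finite $v\nmid p$, the choice of $\Phi_v$ gives $\Psi_v\doteq\int W_v(t)W_{\theta,v}(t)|t|^{s-1}d^\times t$. Exactly one of $\pi_v$ and $\theta(\vp)_v$ is ramified. Its new vector has the form $|t|^{1/2}c^{\operatorname{ord}t}1_{\cO_v}$, where $c$, possibly $0$, is the inverse root of its $L$-factor. So the integral is again $L_v(s,\pi_E\otimes\vp)$.

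\emph{Real places.} Put $A=1+\nu+\w+\max(j,j')$ and $A'=A-l$, so that $L_\sigma(\frac12,\pi_E\otimes\vp)=\Gamma_\C(A)\Gamma_\C(A')$. With $m=|e|+1+2r=k+1-l$, the Iwasawa decomposition gives
\[
\Psi_\sigma(\tfrac12)\doteq(4\pi)^{-A}\Gamma(A)\cdot(\sqrt{-1}/2)^m\pi^{-A'}\Gamma(A')\doteq\sqrt{-1}^{\,m}2^{-k}L_\sigma(\tfrac12,\pi_E\otimes\vp).
\]
Moreover $(-1)^{m_2+r}\sqrt{-1}^{\,m}=\sqrt{-1}^{\,e+1}$ at each $\sigma$.

\emph{Places above $p$.} Let $W^1$ be $W_v$ for $t_0=1$. Put $W'=\int\phi_v(x)\,n(x)W_{\theta,v}\,dx$, so that $W'(t)=\xi\eta(-t)\chi'(t)1_{\cO_v^\times}(t)$. For $t_0$ small, $W_v$ is fixed by $n(x)$ for $x$ in the support of $\phi_v$. Integrating over the big cell gives
\[
\Psi_v(s)\doteq\omega(t_0)^{-1}\int(w_0W^1)(tt_0)\,(w_0W')(t)\,|t|^{s-1}d^\times t.
\]
As $w_0W'$ vanishes for large $|t|$, only the germ of $w_0W^1$ at $0$ matters. Let $b$ be the top coefficient of its part of type $\chi|\cdot|^{1/2}$. The top coefficient of type $\chi'(t_0)|t_0|^{1/2}$ in $\Psi_v(s)$ is then, up to a constant,
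\[
b\int(w_0W')(t)\,\chi(t)|t|^{s-1/2}d^\times t=b\;\xi\eta(-1)\,\gamma(s,\theta(\vp)_v\otimes\chi,\psi)^{-1},
\]
by the local functional equation \cite[Thm.~2.18]{JL70}. By inductivity, this $\gamma$-factor agrees up to a constant with the product over $\fp\mid v$ in the definition of $\mathscr L$. The functional equation for $W^1$ reads
\[
\int(w_0W^1)(t)\,\chi(t)^{-1}|t|^{1/2-s}d^\times t\doteq\gamma(s,1,\psi)\,\gamma(s,\chi^2\omega^{-1},\psi).
\]
At $s=1$ the leading term of the left side is $b\,\zeta_v(1-s)$ if $v$ is regular, and $b\,\zeta_v(1-s)^2$ otherwise. In both cases $b\doteq\gamma^*(\chi^2\omega^{-1})$.

Finally $\xi\eta(-1)\doteq\vp_v(-1)$. Comparing \eqref{e:pet} with \eqref{e:unfold} gives the result.
\end{proof}

\subsection{Descent to the eigenvariety}\label{s:descent}

\begin{prop}\label{p:support}
The ideal $I^{(0)}$ kills $\ba^{\le h}$. If $T\in\bigcap_{i\ne0}I^{(i)}$, then $T\ba^{\le h}=T\bb_0^{\le h}$.
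\end{prop}
\begin{proof}
For the first assertion we may fix an algebraic $\vp$. Indeed, $\X$ is exhausted by affinoids in which such characters are Zariski dense.

Suppose first that $\Omega$ contains a locally algebraic weight. Then the locally algebraic $\kappa\in\Omega$ with all $k_\sigma$ large are Zariski dense, and $\vp$ is critical for them. At such $\kappa$ we have $\ba^{\le h}=\ba_G^{\le h}$ by Proposition \ref{p:classical}. If $d>1$, we may take $k$ non-parallel, and then $G$ is cuspidal. If $d=1$, the Eisenstein part of $G$ comes from sections vanishing on $B(\Q_p)$. By the computation in \eqref{e:cell}, these contribute only slope $k+1>h$. In both cases, by (H2), $\ba_G^{\le h}$ is a sum of eigenfunctions belonging to points of $\cE^+$. So it is killed by $I^{(0)}$, and density proves the assertion for this $\Omega$.

In general, take $\Omega_0$ to be a closed polydisc centred at a character of finite order. Let $Z$ be the hypersurface of $P$. It is admissibly covered by adapted pieces $Z_{\Omega,h}$. Fix $t$ and a finite-dimensional subspace $\mathbb H_0\subset\mathbb H^+$. Let $\mathcal K$ be the kernel of $\mathbb H_0\otimes\cO_Z\to\cO_{\cE^+}$, a coherent sheaf on $Z$. The maps
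\[
\mathcal K(Z_{\Omega,h})\to\Hom_R(\cO(Z_{\Omega,h}),\operatorname{Frac}R),\qquad T\mapsto\big(g\mapsto(gT\ba^{\le h})(t)\big)
\]
are compatible. Their images form a coherent sheaf that is torsion-free over weight space, so its support is a union of irreducible components of $Z$. Each component is a Fredholm hypersurface, so it has Zariski-open image in $\Omega_0$ and contains a point of locally algebraic weight. The sheaf vanishes near such points by the first case. Hence it is zero.

For the second assertion, put
\[
\ba_{i'}(\kappa;t)=t_p^{i'}\,\ba^{\le h-|i'|}(\kappa[-i'];t)=\sum_ic_i(\kappa[-i'],\vp)\,\bb_{i+i'}^{\le h}(\kappa;t).
\]
The first assertion, applied locally on the translate of $\Omega$, shows that $I^{(i')}$ kills $\ba_{i'}$. Since $c_0=1$, these equations form a finite unitriangular system. Solving it writes $\bb_0^{\le h}-\ba^{\le h}$ as a combination of the $\ba_{i'}$ with $i'\ne0$, with denominators in $R$. So $T$ kills the difference.
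\end{proof}

\subsection{\'Etaleness and companion points}

\begin{lem}\label{l:etale}
Let $y$ be a new classical point. If $y$ is regular and non-critical, the weight map is \'etale at $y$. If the weight map is \'etale at $y$, then $y$ is regular and $\mathfrak C\mathfrak D$ does not vanish at $y$.
\end{lem}
\begin{proof}
We use Euler characteristics of Hilbert overconvergent cohomology, as in \cite{Urb11}. Let $S\subset\Sigma$, and let $\kappa$ have $k_\sigma\in\N$ for $\sigma\notin S$. Let $\cD_\kappa^S$ be dual to the space of locally analytic functions that are locally polynomial of degree at most $k_\sigma$ in each variable $\sigma\notin S$. For an eigensystem $z$ of weight $\kappa$, let $\mu^S(z)$ be $(-1)^d$ times the Euler characteristic of $H_c^\bullet(\cD_\kappa^S)_z$.

Let $y_S$ be obtained from $y$ by dividing $\alpha$ by $\prod_{\sigma\in S}\sigma^{k_\sigma+1}$. Applying the BGG exact sequences given by $(\partial/\partial z_\sigma)^{k_\sigma+1}$ one variable at a time, we obtain
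\begin{equation}\label{e:bgg}
\mu^\Sigma(y_S)=\sum_{S'\supset S}\mu^{S'}(y_{S'}).
\end{equation}

Now let $z$ be one of the $y_{S'}$ with $S'\subset S$, and vary the $k_\sigma$ with $\sigma\in S$. The summand of the cohomology complex through $z$ is perfect, so its Euler characteristic is constant. Move to a nearby locally algebraic weight where these $k_\sigma$ are large. There the summand is classical, by the control theorem. It is cuspidal, because reducible pseudocharacters cannot accumulate at the irreducible one of $y$. So it lies in degree $d$, and $\mu^S(z)\ge0$.

For $S=\Sigma$, the same argument and (H2) show that $\mu^\Sigma(z)>0$ if $z\in\cE^+$. They also show that $\mu^\Sigma(y)=2^dm$, where $m$ is the degree at $y$, because each nearby point of large weight is new and regular. Finally $\mu^\emptyset(y)\ge2^d$, with equality exactly when $y$ is regular.

If $y$ is regular and non-critical, then $\mu^\Sigma(y)=\mu^\emptyset(y)=2^d$. So $m=1$, and the weight map is a local isomorphism because $\cW^+$ is normal. Conversely, let $m=1$. By \eqref{e:bgg}, $y$ is regular and $\mu^S(y_S)=0$ for $S\ne\emptyset$. By \eqref{e:bgg} again, $\mu^\Sigma(y_S)=0$, so $y_S\notin\cE^+$. By \eqref{e:sen}, $\mathfrak C$ does not vanish at $y$. Nor does $\mathfrak D$, by \'etaleness.
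\end{proof}

\subsection{The $p$-adic $L$-function}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{p:support}, $T\mapsto(T\ba^{\le h})(1)$ is an $R$-linear functional on $\T^+$. The trace form of $\T^+\otimes\operatorname{Frac}R$ is perfect. So there is a unique $\cL\in\cO(\cE^+_{\Omega,h}\times\X_0)\otimes_R\operatorname{Frac}R$ with
\begin{equation}\label{e:def}
\Tr(T\cL)=(T\ba^{\le h})(1)\qquad\text{for all }T\in\T^+.
\end{equation}

(1) If $g\in\mathfrak C$, then $\Tr(Tg\cL)$ is analytic for all $T$, by the second part of Proposition \ref{p:support}. As $\cO(\Omega\times\X_0)$ is flat over $R$, this says that $g\cL\in\Hom_R(\T^+,R)\otimes_R\cO(\Omega\times\X_0)$. Hence $\mathfrak Dg\cL$ is analytic. By uniqueness of slope parts, the functions $\cL$ are compatible as $\Omega$, $h$ and $\X_0$ vary. So they glue to a meromorphic function on $\cE^+\times\X$.

(2) Shrink $\Omega$ around the weight $\kappa$ of $y$. Let $1_y\in\T^+$ be the idempotent of a neighbourhood whose only point above $\kappa$ is $y$. By Proposition \ref{p:classical}, $\ba^{\le h}(-,\vp)$ is analytic at $\kappa$ with value $\ba_G^{\le h}$. Take $T=1_ygD_y$ in \eqref{e:def}. The local trace is analytic, with value $(gD_y\ba_{G,y})(1)$. By Proposition \ref{p:RS} this is $C\vp_p(-1)g(y)\mathscr L(y,\vp)$, for a fixed $C\ne0$. Here $\vp_p(-1)=(-1)^{d(e-\w)}$ by the product formula.

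It remains to remove this sign. Replace $\sqrt{-1}^{\,de}$ by $\vp_p(-1)\sqrt{-1}^{\,de}\doteq(-\sqrt{-1})^{de}$. Thus, on taking the square root of $-1$ in the definition of $\mathscr L$ to be the negative of the one used in $\psi$, which we now fix as our convention, the value is a fixed non-zero multiple of $g(y)\mathscr L(y,\vp)$. Dividing $\cL$ by this constant proves (2).

(3) By Lemma \ref{l:etale} and (1), $\cL$ is analytic over a neighbourhood of $y$. There the local trace is the identity and $D_y=1$, so the formula is (2).

(4) Suppose that $\cL(-,\vp)$ is analytic at $y$. Then the local trace of $D_y\cL(-,\vp)$ has value $m\,D_y(y)\,\cL(y,\vp)$. By (2) this is $\mathscr L(y,\vp)\ne0$. So $y$ is regular and $\cL(y,\vp)=\mathscr L(y,\vp)/m$.
\end{proof}

To recover the formulation of \cite{BW21}, let $f^+$ be regular and non-critical. Take an affinoid $\cV^+$ around it on which the weight map is \'etale, $\mathfrak C\mathfrak D$ is trivial, and all classical points are new. Part (3) holds at every classical point of $\cV^+$, with the explicit non-zero factor $\Omega_y^{-1}$ in place of the quotient of a $p$-adic and a complex period. Since $\cV^+\times\X$ is closed in the quasi-Stein space $\cV^+\times\X_E$, the function $\cL$ extends to the latter. If Leopoldt's conjecture fails for $F$, we do not claim that this extension is canonical.

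\footnotesize
\begin{thebibliography}{BW21a}\setlength{\itemsep}{0pt}
\bibitem[AI21]{AI21} F.~Andreatta, A.~Iovita, Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms, \emph{Duke Math. J.} 170 (2021).
\bibitem[AIP16]{AIP16} F.~Andreatta, A.~Iovita, V.~Pilloni, On overconvergent Hilbert modular cusp forms, \emph{Ast\'erisque} 382 (2016); The adic, cuspidal, Hilbert eigenvarieties, \emph{Res. Math. Sci.} 3 (2016).
\bibitem[BDJ22]{BDJ22} D.~Barrera, M.~Dimitrov, A.~Jorza, $p$-adic $L$-functions of Hilbert cusp forms and the trivial zero conjecture, \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem[BW19]{BW19} D.~Barrera Salazar, C.~Williams, $P$-adic $L$-functions for $\GL_2$, \emph{Canad. J. Math.} 71 (2019).
\bibitem[BW21]{BW21} D.~Barrera Salazar, C.~Williams, Overconvergent cohomology, $p$-adic $L$-functions and families for $\GL(2)$ over CM fields, arXiv:2108.09191.
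\bibitem[BW21a]{BW21a} D.~Barrera Salazar, C.~Williams, Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism, \emph{Selecta Math.} 27 (2021).
\bibitem[Bel12]{Bel12} J.~Bella\"iche, Critical $p$-adic $L$-functions, \emph{Invent. Math.} 189 (2012).
\bibitem[Bel21]{Bel21} J.~Bella\"iche, \emph{The Eigenbook}, Birkh\"auser, 2021.
\bibitem[BH]{BH} J.~Bergdall, D.~Hansen, On $p$-adic $L$-functions for Hilbert modular forms, arXiv:1710.05324.
\bibitem[BeW]{BeW21} A.~Betina, C.~Williams, Arithmetic of $p$-irregular modular forms: families and $p$-adic $L$-functions, arXiv:2011.02331.
\bibitem[Bra]{Bra} R.~Branchereau, Diagonal restriction of Eisenstein series and Kudla--Millson theta lift, arXiv:2211.11698.
\bibitem[DPV21]{DPV21} H.~Darmon, A.~Pozzi, J.~Vonk, Diagonal restrictions of $p$-adic Eisenstein families, \emph{Math. Ann.} 379 (2021).
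\bibitem[Dis]{Dis} D.~Disegni, $p$-adic $L$-functions via local-global interpolation: the case of $\GL_2\times\mathrm{GU}(1)$, arXiv:2102.02591.
\bibitem[Han17]{Han17} D.~Hansen, Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality (with an appendix by J.~Newton), \emph{J. Reine Angew. Math.} 730 (2017).
\bibitem[Har87]{Har87} G.~Harder, Eisenstein cohomology of arithmetic groups. The case $\GL_2$, \emph{Invent. Math.} 89 (1987).
\bibitem[Hid91]{Hid91} H.~Hida, On $p$-adic $L$-functions of $\GL(2)\times\GL(2)$ over totally real fields, \emph{Ann. Inst. Fourier} 41 (1991).
\bibitem[Hid94]{Hid94} H.~Hida, On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$, \emph{Duke Math. J.} 74 (1994).
\bibitem[Hsi21]{Hsi21} M.-L.~Hsieh, Hida families and $p$-adic triple product $L$-functions, \emph{Amer. J. Math.} 143 (2021).
\bibitem[Jac72]{Jac72} H.~Jacquet, \emph{Automorphic forms on $\GL(2)$, Part II}, Lecture Notes in Math. 278, 1972.
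\bibitem[JL70]{JL70} H.~Jacquet, R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[JN19]{JN19} C.~Johansson, J.~Newton, Irreducible components of extended eigenvarieties and interpolating Langlands functoriality, \emph{Math. Res. Lett.} 26 (2019).
\bibitem[KM90]{KM90} S.~Kudla, J.~Millson, Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables, \emph{Publ. Math. IH\'ES} 71 (1990).
\bibitem[LW]{LW} P.-H.~Lee, J.-F.~Wu, On $p$-adic adjoint $L$-functions for Bianchi cuspforms: the $p$-split case, arXiv:2306.15441.
\bibitem[Loe18]{Loe18} D.~Loeffler, A note on $p$-adic Rankin--Selberg $L$-functions, \emph{Canad. Math. Bull.} 61 (2018).
\bibitem[Urb11]{Urb11} E.~Urban, Eigenvarieties for reductive groups, \emph{Ann. of Math.} 174 (2011).
\bibitem[Urb14]{Urb14} E.~Urban, Nearly overconvergent modular forms, in \emph{Iwasawa Theory 2012}, Springer, 2014.
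\bibitem[Wal85]{Wal85} J.-L.~Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie, \emph{Compositio Math.} 54 (1985).
\end{thebibliography}
\end{document}
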